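# Exact Topological Supersolidity of Lattice Fermions with Dipolar-Range Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that topological supersolids exist beyond the mean-field approximation. We construct a translation-invariant, number-conserving two-body Hamiltonian for spinless fermions on the square lattice, with either dipolar $1/r^3$ tails or exponentially decaying ones. At every density below one half it has exactly two ground states for each allowed particle number. Both have spontaneous stripe order and off-diagonal long-range order, and the pairing carries any prescribed odd Chern number. With dipolar tails, removing either order from an $L\times L$ system costs an energy at least proportional to $L$. We also show that the exact zero-frequency fermion Green's function is bounded and invertible uniformly in $L$. The topological Hamiltonian of the interacting system is therefore gapped.

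---

A supersolid breaks translation symmetry while retaining off-diagonal long-range order (ODLRO) [1,2]. When the condensate consists of chiral fermion pairs, it can also carry a Chern number and Majorana modes [3]. Dipolar Fermi gases have been predicted to support $p_x+ip_y$ pairing [4] and striped superfluids [5]. Wang, Zheng, Zhuang and Liu [6] combined the two into a topological supersolid, using a staggered hopping over two lattice spacings. Related phases were later proposed for three-dimensional dipolar lattices [7], Rydberg-dressed gases [8] and electron crystals [9]. These proposals rest on mean-field or other approximate treatments of pairing. They do not exclude a competing state of lower energy, or the loss of the invariant to fluctuations.

Exact results are available for uniform chiral superfluids. Wang, Xu, Pu and Hazzard [10] built number-conserving parent Hamiltonians for BCS states. Han, Herzog-Arbeitman, Gao and Khalaf [11] found exact chiral ground states in projected flat bands, but left uniqueness unproved and bounded the single-fermion gap only from above. Projected flat bands also admit exact pair-density waves [12], in which the modulated quantity is the pair field. To our knowledge, no Hamiltonian has been proved to combine spontaneous density order, ODLRO and an odd Chern number.

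In this Letter we give such a Hamiltonian. We find all its ground states, bound both order parameters in every low-energy state, and control the single-fermion Green's function uniformly in the volume. No band projection or staggered hopping is used. Our pairing terms follow the construction of Ref. [10]. Overlapping orbitals polarized by repulsion come from flat-band ferromagnetism [13], and Ref. [11] already noted that such polarization is compatible with exact pairing.

We consider spinless fermions $c_r$ on an $L\times L$ lattice, with $L$ even and each direction periodic or antiperiodic. Even and odd columns form sublattices $\sigma=A,B$ of $M=L^2/2$ sites each. Momenta lie in the halved Brillouin zone. We write $K=(2k_x,k_y)$ and $c_{\sigma,k}=M^{-1/2}\sum_{r\in\sigma}e^{-ik\cdot r}c_r$. For $|\lambda|<1/2$, define orbitals and their duals by

$$
w_r=c_r+\lambda(c_{r+e_x}+c_{r-e_x})\equiv(Wc)_r,\qquad d_r=(W^{-1}c)_r .
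$$

In momentum space $W=\begin{pmatrix}1&a\\a&1\end{pmatrix}$, with $a=2\lambda\cos k_x$. For an odd integer $\nu\ge1$, let

$$
\begin{gathered}
\xi=1-\cos K_1-\cos K_2,\quad \Delta=(\sin K_1+i\sin K_2)^\nu,\quad E=\sqrt{\xi^2+|\Delta|^2},\\
u=(E+\xi,\ \Delta^*),\qquad v=(\Delta,\ E-\xi).
\end{gathered}\tag{1}
$$

Since $E>0$, the two-component functions $u,v$ are analytic. The function $u$ vanishes only at $K=0$, and $v$ only at the other three points with $K\equiv-K$. Elsewhere $v=gu$, where $g=\Delta/(E+\xi)$ is odd and nonzero.

The real-space kernels $\hat u^i,\hat v^i$ decay exponentially and connect only sites of the same sublattice. With $\mu=(r,i)$, $i=1,2$, set

$$
\begin{gathered}
C_\mu=\sum_{r'}\hat u^i(r-r')d_{r'},\qquad S^\dagger_\mu=\sum_{r'}\hat v^i(r-r')w^\dagger_{r'},\\
A_{\mu\mu'}=S^\dagger_\mu C_{\mu'}+S^\dagger_{\mu'}C_\mu,\qquad D_{rr'}=d_rd_{r'} .
\end{gathered}
$$

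The Hamiltonian is

$$
H=\sum_\sigma\sum_{\mu,\mu'\in\sigma}J(r-r')A^\dagger_{\mu\mu'}A_{\mu\mu'}+\sum_{r\in A,\,r'\in B}V(r-r')D^\dagger_{rr'}D_{rr'} .\tag{2}
$$

Here $J$ and $V$ are any strictly positive, summable functions of the torus distance. By *dipolar tails* we mean $J,V\propto(1+|r|)^{-3}$. The operator $H\ge0$ has only one- and two-body terms, conserves the particle number $N$, and commutes with all lattice translations. Below, $c$ and $C$ denote positive constants independent of $L$.

We first determine the ground states. For $z\neq0$, let

$$
|\Psi_z\rangle\propto[w^\dagger_{A,0}]\prod_{\{k,-k\}}\big(1-zg_kw^\dagger_{A,k}w^\dagger_{A,-k}\big)|0\rangle .\tag{3}
$$

The product runs over pairs of distinct momenta. The bracketed factor is present only when both directions are periodic.

**Theorem 1.** *Let $1\le N\le M-3$. If both directions are periodic, zero-energy states exist exactly for odd $N$. Under the other three boundary conditions they exist exactly for even $N$. For each such $N$ the ground space is two-dimensional, spanned by the $N$-particle component of $\Psi_z$ and its translate by $e_x$.*

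*Proof.* A state has zero energy if and only if every $A_{\mu\mu'}$ and $D_{rr'}$ annihilates it. The state (3) is annihilated by $d_r$ for $r\in B$, and by $C_\mu+zS^\dagger_\mu$ for $\mu\in A$. Since the $S^\dagger_\mu$ anticommute, $H\Psi_z=0$.

For the converse, let $\Gamma$ be the invertible Fock-space operator with $\Gamma|0\rangle=|0\rangle$ and $\Gamma c_r^\dagger\Gamma^{-1}=w_r^\dagger$. Then $\Gamma c_r\Gamma^{-1}=d_r$, so it suffices to treat $\lambda=0$. The $D$ constraints force all particles onto one sublattice, say $A$. After Fourier transformation, the remaining constraints are

$$
A^{ij}_{kk'}=v^i_ku^j_{k'}\,c^\dagger_{-k}c_{k'}+v^j_{k'}u^i_k\,c^\dagger_{-k'}c_k .\tag{4}
$$

They have four consequences.

- If $K=0$ is an allowed momentum, Eq. (4) gives $(1-n_0)n_{k'}=0$ for all $k'\ne0$. This mode is therefore occupied.
- If a mode with $v=0$ is occupied, Eq. (4) forces every mode with $v\neq0$ to be occupied. This requires $N\ge M-2$, so the modes with $v=0$ are empty.
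- For any other $k$, the choice $k'=k$ gives $n_k(1-n_{-k})=0$. Each pair $\{k,-k\}$ is thus empty or full.
- For two different pairs, Eq. (4) is proportional to $g_kc^\dagger_{-k}c_{k'}+g_{k'}c^\dagger_{-k'}c_k$. It fixes the ratio of the amplitudes of configurations that differ by moving one pair.

The first three statements fix the parity of $N$. Pair moves connect all remaining configurations of given $N$, so there is at most one solution per sublattice. ∎

The parity rule is the torus signature of the weak-pairing phase [3], here for a number-conserving Hamiltonian. The pair amplitudes are those of the Moore–Read line of the reduced $p+ip$ model [14], with the form factor $g$.

We next establish the two orders. Define

$$
\mathcal S=\sum_r(-1)^{r_x}n_r,\qquad P_\sigma=\sum_{\mu\in\sigma}S_\mu C_\mu=\sum_k2E_k\Delta_k^*\,w_{\sigma,-k}d_{\sigma,k}.
$$

The operator $P_\sigma$ is a sum of translates of one exponentially localized pair annihilator. Hence $\langle P_\sigma^\dagger P_\sigma\rangle\sim L^4$ means ODLRO [2]. Let $\mathcal J$ be the minimum of $J$ and $V$ on the torus, and let $\theta=(1-2|\lambda|)/(1+2|\lambda|)$.

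**Theorem 2.** *Fix $\epsilon>0$. For large $L$ and $\epsilon\le N/L^2\le\frac12-\epsilon$, the following operator inequalities hold in the $N$-particle sector:*

$$
\mathcal S^2\ge\theta^2N^2-\frac{4H}{\mathcal J},\qquad \sum_\sigma P^\dagger_\sigma P_\sigma\ge cL^4-\frac{H}{2\mathcal J}.\tag{5}
$$

*Proof.* Substituting $c=Wd$ gives $\mathcal S=m_A-m_B$, where $m_\sigma=\sum_k(1-a^2)d^\dagger_{\sigma,k}d_{\sigma,k}$. Normal ordering yields

$$
\mathcal S^2=N+{:}(m_A+m_B)^2{:}-4\,{:}m_Am_B{:}\,.
$$

The one-particle eigenvalues of $m_A+m_B$ are $(1\mp a)/(1\pm a)\ge\theta$. The second term is therefore at least $\theta^2N(N-1)$. Also ${:}m_Am_B{:}\le\sum D^\dagger_{rr'}D_{rr'}\le H/\mathcal J$. This proves the first inequality.

For the second, put $Y_\sigma=\sum_{\mu\in\sigma}S_\mu S_\mu^\dagger$. With all indices in $\sigma$,

$$
\tfrac12\sum_{\mu\mu'}A^\dagger_{\mu\mu'}A_{\mu\mu'}=\sum_\mu C^\dagger_\mu Y_\sigma C_\mu+\sum_{\mu\mu'}\{S_\mu,S^\dagger_{\mu'}\}C^\dagger_{\mu'}C_\mu-P^\dagger_\sigma P_\sigma .\tag{6}
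$$

The middle term is nonnegative because the anticommutators form a Gram matrix.

Now $Y_\sigma=\sum_k|v_k|^2w_{\sigma,k}w^\dagger_{\sigma,k}$. At least $\epsilon L^2$ of these $M$ orthogonal modes are empty, and $v$ has only isolated zeros. Hence $Y_\sigma\ge cL^2$ on states with at most $N$ particles. In the same way, $W^{-2}\ge\frac14$ and the Pauli principle give

$$
\sum_\sigma\sum_{\mu\in\sigma}C^\dagger_\mu C_\mu\ge\tfrac14\sum_{\sigma,k}|u_k|^2n_{\sigma,k}\ge cL^2 .
$$

Summing Eq. (6) over $\sigma$ and using $\sum A^\dagger A\le H/\mathcal J$ completes the proof. ∎

Every zero-energy state is thus a supersolid. The two states of Theorem 1 have opposite values of $\langle\mathcal S\rangle$, of magnitude at least $\theta N$. For $\lambda\ne0$ both sublattices are populated, and $\lambda$ tunes the stripe contrast. With dipolar tails $\mathcal J\ge cL^{-3}$, so both orders persist in *every* state whose energy is below a fixed multiple of $L$.

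To classify the topology, let $s=\sqrt{1+a^2}$ and introduce the orthonormal modes

$$
\alpha_k=(c_{A,k}+ac_{B,k})/s,\qquad \beta_k=(c_{B,k}-ac_{A,k})/s .
$$

Then $w_{A,k}=s\alpha_k$, $d_{B,k}=s\beta_k/(1-a^2)$ and $d_{A,k}=\alpha_k/s-2a\,d_{B,k}/s^2$. The ground state $\Psi_z$ is the Gaussian vacuum of $\beta_k$ and of

$$
\gamma^i_k=q_k\big(u^i_k\alpha_k/s+zs\,v^i_k\alpha^\dagger_{-k}\big),\qquad q^{-2}=|u|^2/s^2+|z|^2s^2|v|^2 .\tag{7}
$$

Because $u$ and $v$ are parallel, $(\gamma^1_k,\gamma^2_k)$ is a unit vector times a single canonical mode $\gamma_k$. The function $q$ is positive and analytic, and the projector onto the annihilators is analytic too. Fermion correlations therefore decay exponentially. As $|z|$ grows, the limiting density covers the interval $(0,\frac12)$.

The bands $\alpha$ and $\beta$ have smooth global bases. The Chern number is therefore the degree of the map $K\mapsto zs^2g$ onto the Riemann sphere. This map has a single pole, at $K=0$, where

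$$
1/g=\Delta^*/(E-\xi)\simeq\tfrac12(K_1-iK_2)^\nu .
$$

The state thus lies in class D with Chern number of magnitude $\nu$. By the bulk–edge correspondence for Gaussian states [15], its half-plane entanglement spectrum has $\nu$ net chiral Majorana branches.

It remains to show that this invariant also describes the fermionic response of $H$. This is not automatic, since a quasiparticle can lower its energy by emitting soft collective modes.

Fix $z$ and take the $y$ direction antiperiodic, so that $\Psi_z$ has even parity. Let $\hat n=\hat n_\gamma+\hat n_\beta$ count quasiparticles, and let $\Pi_n$ project onto $\hat n=n$. For the Nambu spinor $\Phi_k=(c_{A,k},c_{B,k},c^\dagger_{A,-k},c^\dagger_{B,-k})$, the exact Green's function in the state $\Psi_z$ is

$$
G_{ll'}(i\omega,k)=\langle\Phi_l(i\omega-H)^{-1}\Phi_{l'}^\dagger\rangle+\langle\Phi_{l'}^\dagger(i\omega+H)^{-1}\Phi_l\rangle .
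$$

The Chern number of an interacting superfluid is defined through the topological Hamiltonian $h(k)=-G(0,k)^{-1}$ [16].

**Theorem 3.** *There is $\kappa>0$, depending only on $z,\lambda,\nu$, with the following property. If $J,V\ge J_0e^{-\kappa|r|}$ for some $J_0>0$, then for each odd $n$ and all large $L$,*

$$
H\ge c_n\Pi_n,\qquad c_n>0\ \text{independent of }L.\tag{8}
$$

*Moreover, all eigenvalues of $h(k)$ have modulus between two positive constants independent of $k$ and $L$. Its Chern number has magnitude $\nu$.*

Dipolar tails satisfy the hypothesis for every $z$.

*Proof.* We restrict the interaction to a range $R$ proportional to the quasiparticle number, and use the fact that an odd number of quasiparticles cannot all bind into pairs. In steps (i)–(iii), the constants are independent of $n$, $R$, $J$ and $V$.

*(i) The constraints at range $R$.* Call a field *regular* if it is linear in $c,c^\dagger$ with analytic coefficients in momentum space. Its quasiparticle creation and annihilation parts are then regular as well.

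For an integer $2\le R\le L/2$, let $\chi$ equal $R^{-2}$ on a block of $R\times R$ sites of $A$ and vanish elsewhere. Define

$$
j(r-r')=\sum_{r''}\chi(r''-r)\chi(r''-r').
$$

Then $0\le j\le R^{-2}$, $\sum_r j(r)=1$, and $j$ vanishes beyond distance $3R$. For pairs of sites on opposite sublattices we shift $j$ by $e_x$.

Regular annihilators obey $\sum_rF_r^\dagger F_r\le C\hat n$, and their anticommutators with regular creators decay exponentially. By the Cauchy–Schwarz inequality, any regular annihilators satisfy, in the sector $\hat n=n$,

$$
\begin{aligned}
\Big\|\sum_{rr'}j\,(F_rF'_{r'})^\dagger F_rF'_{r'}\Big\|&\le Cn^2/R^2,\\
\Big\|\sum_{rr'}j\,\{F_r,F'^\dagger_{r'}\}F''^\dagger_{r'}F'''_r\Big\|&\le Cn/R^2 .
\end{aligned}\tag{9}
$$

On sublattice $A$, convolve $S^\dagger$ and $C$ with the kernel $\hat q$ of $q$, and mark the results by a tilde. Equation (7) gives $\tilde C=\gamma+\zeta-z\tilde S^\dagger$, where $\zeta^i_k=-2aq\,u^id_{B,k}/s^2$ is proportional to $\beta_k$. Convolving $A_{\mu\mu'}$ in both positions therefore gives

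$$
\tilde A_{\mu\mu'}=\tilde S^\dagger_\mu(\gamma_{\mu'}+\zeta_{\mu'})+(\mu\leftrightarrow\mu').
$$

Let $\mathcal A$ map a state $\phi$ to the collection of vectors $\sqrt{\delta j}\,\tilde A_{\mu\mu'}\phi$ and $\sqrt j\,D_{rr'}\phi$. The constant $\delta>0$ is fixed below. Each term has an annihilator on its right. Hence $\mathcal A=\mathcal A_0+\mathcal A_2$, where $\mathcal A_0$ conserves $\hat n$ and $\mathcal A_2$ lowers it by two. Writing $\phi_n=\Pi_n\phi$, Eq. (9) gives, for $n\ge1$,

$$
\|\mathcal A_2\phi_{n+2}\|^2\le Cn^2R^{-2}\|\phi_{n+2}\|^2 .\tag{10}
$$

*(ii) One $\gamma$ quasiparticle remains unpaired.* Let $f^\dagger_\mu$ be the creation part of $\tilde S^\dagger_\mu$. It involves only $\gamma^\dagger$. Put

$$
B_{\mu\mu'}=f^\dagger_\mu\gamma_{\mu'}+f^\dagger_{\mu'}\gamma_\mu,\qquad T=\sum jB^\dagger_{\mu\mu'}B_{\mu\mu'}\ge0 .
$$

Expanding as in Eq. (6) and using Eq. (9), we find in the sector with $n$ quasiparticles, all of type $\gamma$,

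$$
T=2\tau n-2X+O(n^2/R^2),\qquad X=\sum_rb_r^\dagger b_r .\tag{11}
$$

Here $b_r=\sum_{r'}\chi(r-r')p_{r'}$ and $p_r=\sum_if^i_r\gamma^i_r$. The number $\tau=\sum_i\|\tilde S^{i\dagger}_r\Psi_z\|^2$ is a Riemann sum of a fixed nonnegative, nonzero function, so $\tau\ge c$.

Let $x_n$ be the norm of $X$ in this sector. Clearly $x_1=0$. Positivity of $T$ gives $x_2\le2\tau+C/R^2$.

For $n\ge3$, $x_n$ equals the norm of the operator matrix $(b_rb^\dagger_{r'})$, acting on families $(\psi_r)$ of $(n-2)$-quasiparticle states. Let $\gamma_m$ be an orthonormal basis of the $\gamma$ modes and set $e_{rm}=[b_r,\gamma_m^\dagger]$. Then

$$
b_rb^\dagger_{r'}=\langle b_rb^\dagger_{r'}\rangle+b^\dagger_{r'}b_r-\sum_me^\dagger_{r'm}e_{rm}.
$$

The first term is a scalar matrix of norm $x_2$. For the other two we use

$$
\Big|\sum_{rr'}\langle O_{r'}\psi_r|O_r\psi_{r'}\rangle\Big|\le\sum_{rr'}\|O_{r'}\psi_r\|^2 .
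$$

With $O=b$, this bounds the second term by $x_{n-2}$. It bounds the third by the norm of

$$
\sum_{r,m}e^\dagger_{rm}e_{rm}=\sum_{rr'}j(r-r')\sum_m[p_{r'},\gamma_m^\dagger]^\dagger[p_r,\gamma^\dagger_m].
$$

Since $[p_r,\gamma_m^\dagger]=\sum_i\big(\{\gamma^i_r,\gamma_m^\dagger\}f^i_r-\{f^i_r,\gamma_m^\dagger\}\gamma^i_r\big)$, the sum over $m$ produces finitely many terms of the second type in Eq. (9). Hence

$$
x_n\le x_2+x_{n-2}+Cn/R^2 .
$$

For odd $n$, induction gives $x_n\le\tau(n-1)+Cn^2/R^2$. Equation (11) then yields

$$
T\ge2\tau-Cn^2/R^2\qquad(n\ \text{odd},\ \hat n_\beta=0).\tag{12}
$$

*(iii) Including the $\beta$ quasiparticles.* Let $t_r^\dagger$ be the creation part of $d_r$ for $r\in A$. Then $\tau'=\{t_r,t_r^\dagger\}=\langle d_r^\dagger d_r\rangle\ge c$. The part of $D_{rr'}$ that conserves $\hat n$ is $t_r^\dagger d_{r'}$. Using $\sum_{r'\in B}d^\dagger_{r'}d_{r'}\ge\hat n_\beta$ and Eq. (9),

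$$
\sum j\,d^\dagger_{r'}t_rt_r^\dagger d_{r'}\ge\tau'\hat n_\beta-Cn^2/R^2 .
$$

The conserving part of $\tilde A$ is $B+Z$, where $Z_{\mu\mu'}=f^\dagger_\mu\zeta_{\mu'}+f^\dagger_{\mu'}\zeta_\mu$ and $\sum jZ^\dagger Z\le C\hat n_\beta$. Since $\|(B+Z)\phi\|^2\ge\frac12\|B\phi\|^2-\|Z\phi\|^2$, a small enough fixed $\delta$ gives

$$
\mathcal A_0^\dagger\mathcal A_0\ge\tfrac12\delta T+\tfrac12\tau'\hat n_\beta-Cn^2/R^2 .
$$

The operators $T$ and $\hat n_\beta$ commute. For odd $n$, either $\hat n_\beta\ge1$ or Eq. (12) applies. In both cases the right side is at least $c-Cn^2/R^2$.

Now take $R=\ell n$ with a large fixed integer $\ell$. The identity $\mathcal A_0\phi_n=\Pi_n\mathcal A\phi-\mathcal A_2\phi_{n+2}$ and Eq. (10) give

$$
\|\phi_n\|^2\le C\|\mathcal A\phi\|^2+\tfrac16\|\phi_{n+2}\|^2\qquad(n\ \text{odd},\ \ell n\le L/2).\tag{13}
$$

*(iv) Comparison with $H$.* By the Cauchy–Schwarz inequality, $\sum j\|\tilde A\phi\|^2\le C\sum\tilde j\|A\phi\|^2$, where $\tilde j=|\hat q|*j*|\hat q|$. Analyticity of $q$ gives

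$$
\tilde j(r)\le Ce^{-\kappa_1\max(|r|-3R,\,0)}
$$

for some $\kappa_1>0$. Choose $\kappa=\min\{\kappa_1,1/(6\ell)\}$. Then

$$
\|\mathcal A\phi\|^2\le CJ_0^{-1}e^{3\kappa R}\langle\phi|H|\phi\rangle .
$$

Iterating Eq. (13) until $R$ exceeds $L/2$ gives

$$
\|\phi_n\|^2\le\frac{C}{J_0}\langle\phi|H|\phi\rangle\sum_{m\ge0}6^{-m}e^{3\kappa\ell(n+2m)}+6^{\,n/2-L/(4\ell)}\|\phi\|^2 .\tag{14}
$$

The series converges because $e^{6\kappa\ell}\le e<6$.

To absorb the last term, we may assume that $\phi$ has odd parity, since $H\ge0$ conserves parity. Group the modes into blocks of four, $(\sigma,\pm k)$. In every basis configuration, some block has odd parity.

Bound $J$ and $V$ below by $\mathcal J\ge J_0e^{-\kappa L}$ and Fourier transform. Keep only the constraints $A_{kk}$ on both sublattices, together with $d_{A,\pm k}d_{B,\pm k}$ for all four choices of signs. At $\lambda=0$, an odd block contains either a single particle or particles on both sublattices. It therefore violates one of these constraints, with weight at least

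$$
\min\{1,16E^2|\Delta|^2\}\ge cL^{-2\nu}.
$$

Here we used $|\sin k_y|\ge2/L$. For $\lambda\neq0$ this bound changes only by a constant factor, because $\Gamma$ and $\Gamma^{-1}$ are uniformly bounded on one block. Thus, in the odd sector,

$$
H\ge cJ_0e^{-\kappa L}L^{-2\nu}.
$$

Since $\kappa<(\ln6)/(4\ell)$, the last term of Eq. (14) is at most a constant times $\langle\phi|H|\phi\rangle$, uniformly in $L$. This proves Eq. (8).

*(v) The Green's function.* Let $\eta_k=(\gamma_k,\beta_k)$. Because $\eta_k\Psi_z=0$, in the basis $(\eta_k,\eta^\dagger_{-k})$ we have

$$
-G(0,k)=\mathrm{diag}\big(\mathsf G_k,\,-\mathsf G_{-k}^{T}\big),\qquad \mathsf G_k=\langle\eta_kH^{-1}\eta_k^\dagger\rangle .
$$

Equation (8) with $n=1$ implies $\Pi_1H^{-1}\Pi_1\le1/c_1$ in the odd sector. Hence $\mathsf G_k\le1/c_1$.

For a lower bound, let $\eta$ be any normalized combination of $\gamma_k$ and $\beta_k$. Then $A\eta^\dagger\Psi_z=[A,\eta^\dagger]\Psi_z$ has norm $O(M^{-1/2})$, and the same holds for $D$. Summability of $J$ and $V$ gives $\langle\eta H\eta^\dagger\rangle\le C$. Jensen's inequality then gives $\mathsf G_k\ge1/C$.

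The spectrum of $h(k)$ therefore lies in $\pm[c_1,C]$. Its positive spectral projector is the analytic projector onto the annihilators of $\Psi_z$, whose Chern number was computed above. ∎

Theorem 3 excludes Fermi surfaces, nodes and zeros of the static Green's function. It also bounds the single-fermion spectral weight below energy $\omega$ by $\omega/c_1$, at every momentum. It does not give a hard gap to all odd states, because $c_n$ may decrease with $n$, and we do not claim one.

Our stability statement differs from that of Ref. [6], which checked the sign of the mean-field compressibility. Here the ground energy is independent of the allowed $N$, so the inverse compressibility is zero. Theorem 1 instead shows directly that no uniform, collapsed or phase-separated state ties with the supersolids. Theorem 2 bounds the energy needed to remove either order.

*Experimental considerations.*— At $\lambda=0$ the second term of Eq. (2) is $\sum V(r-r')n_rn_{r'}$. It may be taken to be the bare dipolar repulsion between the sublattices, however weak. As in Ref. [6], motion along $x$ then proceeds in steps of two sites. The first term is engineered: it contains correlated hopping and fixes the chirality. We have neither shown that the bare dipolar interaction alone produces this phase nor designed a protocol for that term. A simulator of Eq. (2) would show a Bragg peak at $(\pi,0)$ obeying Eq. (5). By Eq. (3), it would also show perfectly correlated occupations of opposite reduced-zone momenta in time of flight.

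In conclusion, we have proved that a translation-invariant, number-conserving two-body Hamiltonian has topological supersolids as its only ground states, at every density below one half and with any odd Chern number. The invariant is carried by the exact Green's function, with bounds uniform in the system size. A hard parity gap, and the persistence of the phase under perturbations that make the compressibility finite, remain open.

---

[1] A. F. Andreev and I. M. Lifshitz, Sov. Phys. JETP **29**, 1107 (1969); A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).

[2] C. N. Yang, Rev. Mod. Phys. **34**, 694 (1962).

[3] N. Read and D. Green, Phys. Rev. B **61**, 10267 (2000).

[4] B. Liu and L. Yin, arXiv:1202.4924.

[5] Z. Wu, J. K. Block, and G. M. Bruun, arXiv:1412.2783.

[6] H.-Y. Wang, Z. Zheng, L. Zhuang, and W.-M. Liu, arXiv:1709.02688.

[7] *A toolbox for elementary fermions with a dipolar Fermi gas in a 3D optical lattice*, arXiv:1904.09118.

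[8] *Chiral odd Chern number lattice supersolidity with tunable unpaired Majorana fermions in a Rydberg-dressed Fermi gas*, arXiv:2307.03375.

[9] F. Desrochers, M. R. Hirsbrunner, Y. B. Kim, and A. Vishwanath, arXiv:2611.10117; S. Zhang, Z. Dong, Z. Han, and S. Chatterjee, arXiv:2611.12946.

[10] Z. Wang, Y. Xu, H. Pu, and K. R. A. Hazzard, arXiv:1703.01249.

[11] Z. Han, J. Herzog-Arbeitman, Q. Gao, and E. Khalaf, arXiv:2508.21127.

[12] Z. Wu, Z.-Q. Wan, and S. H. Simon, arXiv:2606.25038; Z. Wu, M.-R. Li, and H. Yao, arXiv:2608.26245.

[13] H. Tasaki, Phys. Rev. Lett. **69**, 1608 (1992); A. Mielke and H. Tasaki, Commun. Math. Phys. **158**, 341 (1993).

[14] M. Ibañez, J. Links, G. Sierra, and S.-Y. Zhao, Phys. Rev. B **79**, 180501(R) (2009).

[15] L. Fidkowski, Phys. Rev. Lett. **104**, 130502 (2010).

[16] Z. Wang and S.-C. Zhang, arXiv:1204.3149.
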